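\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithmic}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{problem}[thm]{Problem}
\newtheorem{example}[thm]{Example}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\co}{col}
\DeclareMathOperator{\sco}{scol}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}

\title{Optimal Uniform Orderings for Strong Coloring Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Van den Heuvel and Kierstead proved that every graph $G$ has one ordering
$\sigma^*$ with $\sco_r(G,\sigma^*)\le(2^r+1)(\sco_{2r}(G))^{4r}$ for all
distances $r$. We obtain the linear bound
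$\sco_r(G,\sigma^*)\le66r^3\log_2^2(2r)\cdot\sco_{2r}(G)$.

We also determine how far such a bound can be improved. For no $r\ge2$ can the
distance $2r$ be lowered to $2r-1$. Moreover, for a nondecreasing function $f$
with $f(2r)=O(f(r))$, the factor in front of $\sco_{2r}(G)$ can be taken to be
$O(f(r))$ if and only if $\sum_r r^2/f(r)$ converges.
\end{abstract}

\section{Introduction and Main Results}\label{sec:intro}

\subsection{Coloring Numbers}

Let $G=(V,E)$ be a finite simple graph, let $\sigma$ be a linear ordering of
$V$, and let $r\in\NN\cup\{\infty\}$, where $\NN=\{1,2,\dots\}$. For $x\in V$,
the set $S_r[G,\sigma,x]$ consists of the vertices $y\le_\sigma x$ for which
some $x,y$-path of length at most $r$ has all its internal vertices after $x$.
Its members, which include $x$, are \emph{strongly $r$-reachable} from $x$. Put
\[\sco_r(G,\sigma)=\max_{x\in V}\bigl|S_r[G,\sigma,x]\bigr|
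\qquad\text{and}\qquad \sco_r(G)=\min_\sigma\,\sco_r(G,\sigma).\]
The parameter $\sco_r(G)$ is the \emph{strong $r$-coloring number} of Kierstead
and Yang~\cite{KY}. It is nondecreasing in $r$, starting at the ordinary
coloring number $\co(G)=\sco_1(G)$ and ending at $\sco_\infty(G)$, which is the
tree-width plus one~\cite{GKRSS}.

These numbers are among the main tools in the study of sparse graphs. By a
theorem of Zhu~\cite{Zhu}, a class has bounded expansion exactly when each
$\sco_r$ is bounded on it. We refer to \cite{NO,Sie} for background and
applications.

\subsection{The Guiding Question}

The ordering that attains $\sco_r(G)$ depends on $r$. Dvo\v{r}\'ak asked
whether, in a class of bounded expansion, one ordering of each graph can serve
all distances. Van den Heuvel and Kierstead showed that it can.

\begin{thm}[Van den Heuvel \& Kierstead \cite{HK}]\label{thm:HK}
Every graph $G$ has an ordering $\sigma^*$ with
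$\sco_r(G,\sigma^*)\le(2^r+1)\bigl(\sco_{2r}(G)\bigr)^{4r}$ for all $r\in\NN$.
\end{thm}

They asked how good this bound is. Siebertz~\cite{Sie} later gave a short
existence proof based on admissibility. The recent preprint
\cite[Section~5]{SM} removes the dependence of the exponent on $r$, at the
price of a larger distance. It computes a single ordering $\sigma^*$ with
\begin{equation}\label{eq:SM}
\sco_r(G,\sigma^*)\le C\bigl(r\cdot\sco_{4r-3}(G)\bigr)^6
\qquad\text{for all }r\in\NN,
\end{equation}
where $C$ is a constant. Complete graphs show that no exponent below $1$ is
possible. This leads to the following problem.

\begin{problem}\label{prob}
Is there a function $f$ such that every graph $G$ has an ordering $\sigma^*$
with $\sco_r(G,\sigma^*)\le f(r)\cdot\sco_{2r}(G)$ for all $r\in\NN$? If so,
how fast must $f$ grow, and is the distance $2r$ needed?
\end{problem}

\subsection{Results}

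We answer all three parts of Problem~\ref{prob}. The main result is the upper
bound.

\begin{thm}\label{thm:main}
Let $f:\NN\to[1,\infty)$ satisfy $\sum_{r\ge1}r^2/f(r)\le1$. Then every graph
$G$ has an ordering $\sigma^*$ such that
\[\sco_r(G,\sigma^*)\le40f(r)\cdot\sco_{2r}(G)\qquad\text{for all }r\in\NN.\]
\end{thm}

\begin{cor}\label{cor:explicit}
Every graph $G$ has an ordering $\sigma^*$ such that
\[\sco_r(G,\sigma^*)\le66r^3\log_2^2(2r)\cdot\sco_{2r}(G)
\qquad\text{for all }r\in\NN.\]
\end{cor}

For $r=1$, both statements hold with $\sco_1(G)$ in place of $\sco_2(G)$; see
Remark~\ref{rem:one}. So, up to the absolute constant,
Corollary~\ref{cor:explicit} implies both Theorem~\ref{thm:HK} and the
inequality~\eqref{eq:SM}. For $r\ge2$ the distance is best possible:
Example~\ref{exa:radius} shows that lowering $2r$ to $2r-1$, even for one value
of $r$, makes Theorem~\ref{thm:main} false for every $f$.

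The summability condition is also the right one.

\begin{thm}\label{thm:lower}
Let $f:\NN\to[1,\infty)$ be nondecreasing, with $f(2r)=O(f(r))$ and
$\sum_{r\ge1}r^2/f(r)=\infty$. Then for every $C\ge1$ there is a graph $G$ such
that every ordering $\sigma$ of $G$ satisfies
\[\sco_r(G,\sigma)>Cf(r)\cdot\sco_{2r}(G)\qquad\text{for some }r\in\NN.\]
\end{thm}

Together, the two theorems give a characterization.

\begin{cor}\label{cor:char}
For a nondecreasing function $f:\NN\to[1,\infty)$ with $f(2r)=O(f(r))$, the
following are equivalent.
\begin{enumerate}
\item[(a)] There is a constant $C$ such that every graph $G$ has an ordering
$\sigma^*$ with $\sco_r(G,\sigma^*)\le Cf(r)\cdot\sco_{2r}(G)$ for all
$r\in\NN$.
\item[(b)] The series $\sum_{r\ge1}r^2/f(r)$ converges.
\end{enumerate}
\end{cor}

Thus a factor of order $r^3\log r\,(\log\log r)^{1+\eps}$ can be achieved for
every $\eps>0$, while one of order $r^3\log r\log\log r$ cannot.

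As in \cite{HK}, the upper bound comes from a statement about several graphs on
one vertex set. Its simplest case is the following. The corresponding bound in
\cite{HK} is $(k+1)(\sco_{2r_i}(G_i))^{4r_i}$.

\begin{thm}\label{thm:several}
Let $G_1,\dots,G_k$ be graphs with a common vertex set $V$, and let
$r_1,\dots,r_k\in\NN$. Then some ordering $\sigma^*$ of $V$ satisfies
\[\sco_{r_i}(G_i,\sigma^*)\le20k\,r_i(r_i+1)\cdot\sco_{2r_i}(G_i)
\qquad\text{for }i=1,\dots,k.\]
\end{thm}

Section~\ref{sec:examples} contains the lower bounds.
Sections~\ref{sec:ingredients} and~\ref{sec:main} prove the upper bounds and
can be read independently of it. Section~\ref{sec:alg} concerns algorithms, and
Section~\ref{sec:disc} lists some remaining questions.

\subsection{Terminology and Notation}

We write $[k]=\{1,\dots,k\}$, and $|G|$ for the number of vertices of $G$. The
first and last elements of a nonempty set $X$ in an ordering $\sigma$ are
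$\min_\sigma X$ and $\max_\sigma X$. If $x$ and $y$ lie on a path $P$, then
$xPy$ is the part of $P$ between them.

In a \emph{weighted graph}, every edge has a positive integer length, and the
length of a path is the sum of the lengths of its edges. With this notion of
length, the definitions of $S_r$ and $\sco_r$ apply unchanged. Weighted graphs
are used only in Section~\ref{sec:examples}.

\section{Examples}\label{sec:examples}

We describe the examples as weighted graphs and remove the weights by a
standard device. Given a weighted graph $\Gamma$, form the unweighted graph
$\widehat\Gamma$ by replacing each edge of length $\ell\ge2$ with $|\Gamma|$
internally disjoint paths of length $\ell$.

\begin{lem}\label{lem:weights}
Let $\Gamma$ be a weighted graph and $r\in\NN\cup\{\infty\}$.
\begin{enumerate}
\item[(a)] We have $\sco_r(\widehat\Gamma)\le\max\{3,\sco_r(\Gamma)\}$.
\item[(b)] If an ordering $\sigma$ of $\widehat\Gamma$ induces the ordering
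$\tau$ of $\Gamma$, then $\sco_r(\widehat\Gamma,\sigma)\ge\sco_r(\Gamma,\tau)$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), put the new vertices after an optimal ordering of $\Gamma$. An old
vertex reaches the same vertices as before. A new vertex reaches itself and at
most one vertex in each direction along its path.

For (b), fix $x\in V(\Gamma)$. Call an edge of $\Gamma$ \emph{blocked} if every
path replacing it has an internal vertex before $x$; edges of length $1$ are
never blocked. Choose a witnessing path for each member of
$S_r[\Gamma,\tau,x]$. If none of these paths has a blocked edge, then
$S_r[\Gamma,\tau,x]\subseteq S_r[\widehat\Gamma,\sigma,x]$. Otherwise, follow
one of them from $x$ to its first blocked edge. On each of the $|\Gamma|$ paths
replacing this edge, the first vertex encountered that precedes $x$ belongs to
$S_r[\widehat\Gamma,\sigma,x]$. In both cases
$|S_r[\widehat\Gamma,\sigma,x]|\ge|S_r[\Gamma,\tau,x]|$.
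\end{proof}

\subsection{The Distance Cannot Be Lowered}

The following is a variant of \cite[Example~2.1]{HK}. Its pattern, in which
blocks of vertices are joined in pairs through connecting vertices, is also the
starting point of the next subsection.

\begin{example}\label{exa:radius}
For all integers $r,t\ge2$ there is a graph $G$ such that every ordering
$\sigma$ of $G$ satisfies
\[\sco_r(G,\sigma)>\frac t8\,\sco_{2r-1}(G)\qquad\text{or}\qquad
\sco_{2r}(G,\sigma)>\frac t8\,\sco_\infty(G).\]
\end{example}

\begin{proof}
Let $n=t^2$. Let $Z$ be the union of disjoint sets
$A_1,\dots,A_n,B_1,\dots,B_n$ of size $t$, and let
$X=\{x_{i,j}\mid i,j\in[n]\}$. Let $\Gamma$ be the complete bipartite graph
with parts $X$ and $Z$. The edge $x_{i,j}z$ has length $1$ if $z\in A_i$,
length $r-1$ if $z\in B_j$, and length $2r$ otherwise. Set $G=\widehat\Gamma$.

Placing $Z$ first gives $\sco_\infty(\Gamma)\le2nt+1\le3nt$. Now place $X$
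first and consider distance $2r-1$, so that the edges of length $2r$ play no
role. A vertex of $Z$ reaches itself and $n$ vertices of $X$. A path from
$x_{i,j}$ to $x_{i',j'}$ with $i\ne i'$ and $j\ne j'$ passes through some $A_h$
and some $B_{h'}$, so it has length at least $2+2(r-1)=2r$. Hence
$\sco_{2r-1}(\Gamma)\le2n$. By Lemma~\ref{lem:weights}(a), both upper bounds
hold for $G$.

Let $\tau$ be any ordering of $\Gamma$. If at least $n^2/2$ vertices of $X$
precede $\max_\tau Z$, then $\sco_{2r}(\Gamma,\tau)>n^2/2=(t/6)\cdot3nt$.
Otherwise more than $n^2/2$ vertices $x_{i,j}$ come after all of $Z$. For each
of them, and each of the $t^2$ pairs in $A_i\times B_j$, the earlier member of
the pair is strongly $r$-reachable from the later one. Averaging over $Z$ gives
\[\sco_r(\Gamma,\tau)>\frac{n^2t^2}{2\cdot2nt}=\frac t8\cdot2n.\]
Lemma~\ref{lem:weights}(b) completes the proof.
\end{proof}

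\subsection{The Factor Cannot Be Lowered}

In this subsection we prove Theorem~\ref{thm:lower}. Fix a nondecreasing
function $f:\NN\to[1,\infty)$. An ordering $\sigma$ of a weighted graph
$\Gamma$ is \emph{$R$-good} if
\[\sco_r(\Gamma,\sigma)\le f(r)\cdot\sco_{2r}(\Gamma)
\qquad\text{for all }r\in[R].\]

\begin{defn}
Let $\Gamma$ be a weighted graph, let $F$ be a nonempty set of vertices, called
\emph{roots}, and let $\gamma\ge1$. The pair $(\Gamma,F)$ is an
\emph{$(R,\gamma)$-gadget} if, in every $R$-good ordering $\sigma$ of $\Gamma$,
at least $\gamma|F|$ vertices $v$ satisfy $v\le_\sigma\max_\sigma F$.
\end{defn}

A single vertex is an $(R,1)$-gadget for every $R$. Suppose $\Gamma'$ is
obtained from disjoint copies of $\Gamma$ by adding edges of length greater
than $2R$. Then $\sco_{2r}(\Gamma')=\sco_{2r}(\Gamma)$ for $r\le R$, and
therefore
\begin{equation}\label{eq:restrict}
\text{every $R$-good ordering of $\Gamma'$ induces an $R$-good ordering of each
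copy.}
\end{equation}

We first show that it suffices to find a gadget with large $\gamma$.

\begin{lem}\label{lem:close}
If there is an $(R,\gamma)$-gadget with $\gamma>2f(2R+1)$, then some weighted
graph has no $(2R+1)$-good ordering.
\end{lem}

\begin{proof}
Let $(\Gamma,F)$ be the gadget and $N=|\Gamma|$. Form $\Gamma'$ from $N+2$
copies of $\Gamma$ by joining each root to all vertices of the other copies,
with edges of length $2R+1$. If the roots are placed first, then a vertex
reaches only roots and vertices of its own copy. So
\[\sco_\infty(\Gamma')\le(N+2)|F|+N\le2(N+1)|F|.\]
Suppose $\sigma$ is a $(2R+1)$-good ordering of $\Gamma'$, and let $v$ be its
last root. By~\eqref{eq:restrict}, each of the $N+1$ copies not containing $v$
has at least $\gamma|F|$ vertices before $v$. All of these are adjacent to $v$.
Hence $(N+1)\gamma|F|\le f(2R+1)\cdot2(N+1)|F|$, a contradiction.
\end{proof}

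The next lemma increases $\gamma$. The important features are the factor $m^3$
and the square.

\begin{lem}\label{lem:amplify}
Suppose there is an $(R,\gamma)$-gadget, and let $m$ be an integer with
$3m>2R$. Then there is a $(9m,\gamma')$-gadget with
\[\gamma'=\gamma+\frac{m^3}{128f(9m)}\,\gamma^2.\]
\end{lem}

\begin{proof}
Let $(\Gamma,F)$ be the given gadget, and put $N=|\Gamma|$ and $\phi=f(9m)$.
Choose an integer $Q\ge\max\{8m^4,\,32\phi N,\,m\gamma\}$. Set
\[n=Q^m,\qquad T=\Bigl\lceil\frac{16\phi n}{m\gamma}\Bigr\rceil,\qquad
I=\{8m,\dots,9m-1\},\qquad n_\rho=Q^{\rho-8m+1}\quad(\rho\in I).\]
Each $n_\rho$ divides $n$ and is at least $Q$. Since $n\ge m\gamma$, we have
\begin{equation}\label{eq:T}
\frac{16\phi n}{m\gamma}\le T\le\frac{32\phi n}{m\gamma}
\qquad\text{and}\qquad TN\le Qn.
\end{equation}

The weighted graph $\Gamma'$ is built from disjoint copies of $\Gamma$, grouped
into \emph{blocks} and \emph{hubs}. Every block or hub $K$ has an integer
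\emph{height} $\eta(K)$.

For $g\in[6m]$ and $x\in[n]$ there is a block $B(g,x)$. It has height $g$ and
consists of $T$ copies of $\Gamma$. There is one hub for each choice of
\[\rho\in I,\qquad 3m\le a<4m,\qquad 3m<g\le6m,\qquad
x,y\in[n]\ \text{ with }\ \lceil x/n_\rho\rceil=\lceil y/n_\rho\rceil.\]
This hub has \emph{span} $\rho$ and height $g+a$, and it consists of $n/n_\rho$
copies of $\Gamma$. Its two \emph{ends} are the blocks $B(g,x)$ and
$B(g+2a-\rho,y)$. The second block exists and is lower than the first, because
$-3m<2a-\rho<0$. Join every root in the hub to every vertex of the first end by
an edge of length $a$, and to every vertex of the second end by an edge of
length $\rho-a$. We call these edges \emph{new}. Finally, let $F'$ be the set
of roots in blocks, so that $|F'|=6mnT|F|$.

The construction has the following properties.
\begin{enumerate}
\item[(H1)] A new edge between a hub $K$ and a block $B$ has length
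$\eta(K)-\eta(B)\ge3m$. The two lengths used by a hub add up to its span.
\item[(H2)] There are exactly $3m^2nn_\rho$ hubs of span $\rho$, and no two of
them have the same pair of ends.
\item[(H3)] A block is an end of at most $n_\rho$ hubs of span $\rho$ and any
given height. It is an end of at most $2mn_\rho$ hubs of span $\rho$
altogether. The hubs of all spans that have it as an end contain at most
$2m^2n|F|$ roots.
\end{enumerate}
For (H2), the pair of ends determines $g$, $a$, $x$ and $y$. For (H3), note
that $a<4m<\rho-a$. So the difference in height determines which end the block
is, and then it determines $a$, $g$ and one of $x,y$. For a given span, at most
$2m$ such differences occur.

\begin{claim}\label{cl:scol}
For each $\rho\in I$ we have $\sco_{2\rho}(\Gamma')\le4n_\rho n|F|$.
\end{claim}

\begin{proof}
Define an ordering $\tau$ as follows. The roots in hubs come first, by
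decreasing height of their hubs. Among those of equal height, the roots in hubs
of span $\rho$ come first. All other vertices follow in any order.

A vertex of a hub that is not a root reaches only vertices of its own copy, so
at most $N\le Q$ vertices. A vertex of a block reaches only vertices of that
block and adjacent roots in hubs. By \eqref{eq:T} and (H3), there are at most
$TN+2m^2n|F|\le2n_\rho n|F|$ of these.

Now let $v$ be a root in a hub $K$, and let $w\in S_{2\rho}[\Gamma',\tau,v]$ be
witnessed by a path $P$. Then $w$ is a root in some hub $K'$. By (H3), there
are at most $4m^2n|F|\le n_\rho n|F|$ vertices $w$ for which $K$ and $K'$ have
a common end; this includes the case $K'=K$.

Assume that $K$ and $K'$ have no common end. The number of new edges on $P$ is
even and greater than two. It is less than six, since $6\cdot3m>2\rho$. So $P$
visits $K,B,L,B',K'$ in this order, where $B$ and $B'$ are the two ends of a
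hub $L\notin\{K,K'\}$. Moreover, $P$ has a root $u$ of $L$ as an internal
vertex, so $w<_\tau v<_\tau u$. Let $\rho'$ be the span of $L$.

Suppose $\rho'<\rho$, so that $n_{\rho'}\le n_\rho/Q$. There are two choices
for $B$. By (H3), there are then at most $2m^2n_\rho/Q$ choices for $L$, and at
most $2m^2n|F|$ for $w$. This accounts for at most
$8m^4n_\rho n|F|/Q\le n_\rho n|F|$ vertices.

Suppose $\rho'\ge\rho$. From $w<_\tau v<_\tau u$ we get
$\eta(K')\ge\eta(K)\ge\eta(L)$. By (H1), the new edges of $P$ have total length
\[2\rho'+\bigl(\eta(K)-\eta(L)\bigr)+\bigl(\eta(K')-\eta(L)\bigr),\]
and this is at most $2\rho$. Thus $\rho'=\rho$, and $K$, $L$ and $K'$ have the
same height. Since $w<_\tau u$, the rule for equal heights shows that $K'$ has
span $\rho$ too. By (H3), there are two choices for $B$, at most $n_\rho$ for
$L$, at most $n_\rho$ for $K'$, and $(n/n_\rho)|F|$ for $w$. This accounts for
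at most $2n_\rho n|F|$ vertices.

The three contributions add up to at most $4n_\rho n|F|$.
\end{proof}

Let $\sigma$ be a $9m$-good ordering of $\Gamma'$. Call a vertex $v$
\emph{early} if $v\le_\sigma\max_\sigma F'$. As $3m>2R$, we may
apply~\eqref{eq:restrict}: every copy of $\Gamma$ whose roots are all early has
at least $\gamma|F|$ early vertices. In particular, this holds for every copy
in a block. Call a hub \emph{open} if one of its roots is not early.

\begin{claim}\label{cl:open}
For each $\rho\in I$, at most half of the hubs of span $\rho$ are open.
\end{claim}

\begin{proof}
Select exactly $e=\lceil T\gamma|F|\rceil$ early vertices in each block, so
$6mne$ vertices in all. Consider an open hub of span $\rho$, and one selected
vertex from each of its ends. These two vertices are joined by a path of length
$\rho$ whose only internal vertex is not early. So the earlier of them is
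strongly $\rho$-reachable from the later. By (H2), different hubs of span
$\rho$ give different pairs. If $s$ of these hubs are open, then
Claim~\ref{cl:scol} gives
\[se^2\le6mne\cdot\sco_\rho(\Gamma',\sigma)\le6mne\cdot\phi\cdot4n_\rho n|F|.\]
By \eqref{eq:T}, we get
$s\le24m\phi n^2n_\rho/(T\gamma)\le\frac32m^2nn_\rho$, which is half of the
number in (H2).
\end{proof}

By Claim~\ref{cl:open}, for each of the $m$ spans at least $\frac32m^2n^2$
copies of $\Gamma$ lie in hubs of that span that are not open. Counting the
blocks as well, the number of early vertices is at least
\[\gamma|F'|+\frac32m^3n^2\gamma|F|
=\Bigl(\gamma+\frac{m^2n\gamma}{4T}\Bigr)|F'|
\ge\Bigl(\gamma+\frac{m^3\gamma^2}{128\phi}\Bigr)|F'|,\]
where the last step uses~\eqref{eq:T}. So $(\Gamma',F')$ is a
$(9m,\gamma')$-gadget.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We first show that, for any $f$ as in the theorem, some weighted graph has no
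$R$-good ordering for some $R$. Choose $D\ge1$ with $f(7r)\le Df(r)$ for all
$r$. For $i\ge0$ put
\[R_i=9\cdot7^i,\qquad\eps_i=\frac{7^{3(i+1)}}{128f(R_{i+1})},\qquad
\gamma_0=1,\qquad\gamma_{i+1}=\gamma_i+\eps_i\gamma_i^2.\]
Since $3\cdot7^{i+1}>2R_i$, Lemma~\ref{lem:amplify} with $m=7^{i+1}$ shows by
induction that an $(R_i,\gamma_i)$-gadget exists for every $i$. We have
$\eps_{i+1}\ge\eps_i/D$. Also $\sum_i\eps_i=\infty$, because
\[\sum_{R_{i+1}\le r<R_{i+2}}\frac{r^2}{f(r)}\le\frac{R_{i+2}^3}{f(R_{i+1})}
=128\cdot63^3\,\eps_i.\]

Let $x_i=\eps_i\gamma_i$, so that $\gamma_{i+1}=\gamma_i(1+x_i)$. Then
\[\frac1{\gamma_i}-\frac1{\gamma_{i+1}}=\frac{\eps_i}{1+x_i}
\qquad\text{and}\qquad x_{i+1}\ge\frac{x_i^2}{D}.\]
The identity gives $\sum_i\eps_i/(1+x_i)\le1$, so the sequence $(x_i)$ is
unbounded. Pick $j$ with $x_j\ge2D$. The inequality then gives
$\gamma_{j+s+1}\ge x_{j+s}\ge2^{2^s}D$ for all $s\ge0$. On the other hand,
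$f(2R_i+1)\le f(R_{i+1})\le D^{i+1}f(9)$. Hence $\gamma_i>2f(2R_i+1)$ for large
$i$, and Lemma~\ref{lem:close} supplies the weighted graph.

The function $3Cf$ also satisfies the hypotheses of the theorem. Let $\Gamma$
be the weighted graph obtained for this function, and let $G=\widehat\Gamma$.
Any ordering $\sigma$ of $G$ induces an ordering $\tau$ of $\Gamma$. By
Lemma~\ref{lem:weights}, for some $r$ we have
\[\sco_r(G,\sigma)\ge\sco_r(\Gamma,\tau)>3Cf(r)\cdot\sco_{2r}(\Gamma)
\ge Cf(r)\cdot\sco_{2r}(G).\qedhere\]
\end{proof}

\section{Ingredients for the Proof of the Main Theorem}\label{sec:ingredients}

The proof of Theorem~\ref{thm:HK} descends from strategies of Kierstead and
Yang for ordering games~\cite{KY,KY2}. Vertices carry counters, and a vertex is
placed in the ordering once it has been visited often enough. The resulting
bound is quadratic in the weak $2r$-coloring number, and converting it to
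strong coloring numbers produces the exponent $4r$.

We keep the idea of counters, but we avoid weak coloring numbers. Each vertex
is represented by the first vertices of the balls around it, of all radii up to
$r$. (The first vertex of a ball also appears in the neighborhood covers
of~\cite{GKS}.) The counters define a small set that separates the entries of a
growing list from one another. The outcome, Lemma~\ref{lem:sep}, is an
incremental statement in the spirit of the closure lemma of Drange et
al.~\cite{Dra}.

Throughout this section, fix a graph $G=(V,E)$, an ordering $\sigma$ and
$r\in\NN$. Write
\[S[x]=S_{2r}[G,\sigma,x]\qquad\text{and}\qquad c=\sco_{2r}(G,\sigma).\]
For $x\in V$, $Y\subseteq V$ and an integer $a\ge0$, let $B_a(x,Y)$ be the set
of vertices at distance at most $a$ from $x$ in $G-(Y\setminus\{x\})$. Put
\[\mu_a(x,Y)=\min\nolimits_\sigma B_a(x,Y).\]
Note that $\mu_0(x,Y)=x$, and that $B_a(x,Y)\setminus\{x\}$ is disjoint from
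$Y$.

The first lemma is where the distance $2r$ comes from.

\begin{lem}\label{lem:meet}
Let $Y'\subseteq Y\subseteq V$ and $y\in V$, and let $v\in B_r(y,Y)\setminus Y$.
Then there are integers $0\le a<r$ and $0\le b\le r$ such that the vertices
$p=\mu_a(v,Y)$ and $q=\mu_b(y,Y')$ satisfy $q\in S[p]$ or $p\in S[q]$.
\end{lem}

\begin{proof}
If $v=y$, take $a=b=0$. Otherwise, let $P$ be a $v,y$-path of length at most
$r$ such that $P-y$ avoids $Y$, and let $t=\min_\sigma V(P-y)$. Choose $a$ and
$b$ as small as possible subject to
\[p=\mu_a(v,Y)\le_\sigma t\qquad\text{and}\qquad q=\mu_b(y,Y')\le_\sigma t.\]
They exist, and they are at most the lengths of $vPt$ and $tPy$, respectively.
Thus $a<r$ and $a+b\le r$.

Let $P_1$ be a $p,v$-path of length at most $a$ in $G-Y$. Every vertex of $P_1$
other than $p$ lies in $B_{a-1}(v,Y)$, so it comes after $t$ by the minimality
of $a$. In the same way, there is a $y,q$-path $P_2$ of length at most $b$
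whose vertices other than $q$ all come after $t$.

Traversing $P_1$, $P$ and $P_2$ gives a $p,q$-walk of length at most
$a+r+b\le2r$. Every vertex $z\notin\{p,q\}$ on this walk satisfies
$z\ge_\sigma t\ge_\sigma\max_\sigma\{p,q\}$. A $p,q$-path contained in the walk
therefore shows that the earlier of $p,q$ is strongly $2r$-reachable from the
later.
\end{proof}

A \emph{list} is a finite sequence of distinct vertices, and $|L|$ is the
number of entries of the list $L$.

\begin{lem}\label{lem:sep}
Let $0<\eps\le1$. One can assign a set $Y(L)\subseteq V$ to every list $L$ so
that the following hold.
\begin{enumerate}
\item[(Y1)] If $L'$ is an initial segment of $L$, then $Y(L')\subseteq Y(L)$.
\item[(Y2)] $|Y(L)|\le\eps|L|$.
\item[(Y3)] For every $v\notin Y(L)$, at most $4r(r+1)c/\eps$ entries $y$ of
$L$ satisfy $v\in B_r(y,Y(L))$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $L=(y_1,\dots,y_s)$. We process the entries in order, starting with
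$Y_0=\varnothing$. Each vertex $u$ has two counters $\alpha(u)$ and $\beta(u)$,
initially zero. In step $j$, put
\[M_j=\{\mu_b(y_j,Y_{j-1})\mid0\le b\le r\}\qquad\text{and}\qquad
N_j=\bigcup_{q\in M_j}S[q].\]
Add $1$ to $\alpha(u)$ for each $u\in M_j\setminus\{y_j\}$, and add $1$ to
$\beta(u)$ for each $u\in N_j$. Then let
\[Y_j=\bigl\{u\in V\bigm|\alpha(u)\ge2r/\eps\ \text{ or }\
\beta(u)\ge2(r+1)c/\eps\bigr\}.\]
Set $Y(L)=Y_s$. Counters never decrease, and $Y_j$ depends only on
$y_1,\dots,y_j$, so (Y1) holds.

One step increases $\sum_u\alpha(u)$ by at most $r$, and $\sum_u\beta(u)$ by at
most $(r+1)c$. So each of the two thresholds is reached by at most $\eps s/2$
vertices. This proves (Y2).

\begin{claim}\label{cl:load}
Every vertex $u$ belongs to $M_j$ for at most $2(r+1)/\eps$ indices $j$.
\end{claim}

\begin{proof}
The set $M_j\setminus\{y_j\}$ is disjoint from $Y_{j-1}$. Hence $\alpha(u)$
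stops growing once it is at least $2r/\eps$, and it stays below $2r/\eps+1$.
There is at most one index $j$ with $u=y_j$. Finally,
$2r/\eps+2\le2(r+1)/\eps$.
\end{proof}

To prove (Y3), fix $v\notin Y_s$ and put
\[M=\{\mu_a(v,Y_s)\mid0\le a<r\}\qquad\text{and}\qquad N=\bigcup_{p\in M}S[p].\]
Then $|M|\le r$, $|N|\le rc$ and $M\cap Y_s=\varnothing$. Suppose that
$v\in B_r(y_j,Y_s)$. Lemma~\ref{lem:meet}, with $Y'=Y_{j-1}$ and $Y=Y_s$, shows
that $M_j$ meets $N$ or that $N_j$ meets $M$.

By Claim~\ref{cl:load}, the first alternative holds for at most
$rc\cdot2(r+1)/\eps$ indices $j$. For each $p\in M$, the final value of
$\beta(p)$ is less than $2(r+1)c/\eps$, because $p\notin Y_s$. So the second
alternative holds for at most $r\cdot2(r+1)c/\eps$ indices. Adding the two
bounds gives (Y3).
\end{proof}

\section{The Main Theorem}\label{sec:main}

All our upper bounds follow from the next theorem, which is the linear
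counterpart of \cite[Theorem~4.1]{HK}. Its proof arranges the vertices in
nested levels. Levels are also used in the construction behind~\eqref{eq:SM} in
\cite{SM}.

\begin{thm}\label{thm:tech}
Let $G_1,\dots,G_k$ be graphs with a common vertex set $V$, and let
$\sigma_1,\dots,\sigma_k$ be orderings of $V$. Let $r_1,\dots,r_k\in\NN$, and
let $w_1,\dots,w_k$ be positive reals with sum at most~$1$. Then there is an
ordering $\sigma^*$ of $V$ such that, for all $i\in[k]$,
\[\sco_{r_i}(G_i,\sigma^*)\le
\frac{20r_i(r_i+1)}{w_i}\cdot\sco_{2r_i}(G_i,\sigma_i).\]
\end{thm}

\begin{proof}
For each $i$, let $Y^i$ be the assignment given by Lemma~\ref{lem:sep} for
$G_i$, $\sigma_i$, $r_i$ and $\eps=w_i/5$.

We maintain a \emph{level} $\ell(v)\ge0$ for every vertex $v$, together with
lists $L_0,L_1,\dots$ such that the entries of $L_j$ are exactly the vertices
of level at least $j$. Initially all levels are $0$, the list $L_0$ contains
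$V$ in any order, and all other lists are empty. Then we run the following
algorithm.

\medskip
\begin{algorithmic}[1]
\WHILE{there are $i\in[k]$, $j\ge0$ and $u\in Y^i(L_j)$ with $\ell(u)\le j$}
\STATE append $u$ to each of the lists $L_{\ell(u)+1},\dots,L_{j+1}$;
\STATE $\ell(u)\leftarrow j+1$;
\ENDWHILE
\end{algorithmic}

\begin{claim}\label{cl:stop}
The algorithm stops after at most $4|V|$ rounds.
\end{claim}

\begin{proof}
Consider the state after any number of rounds. Let $n_j$ be the number of
vertices of level exactly $j$, and put $\Phi=\sum_{v\in V}2^{\ell(v)}$.

A vertex of level $j+1$ belonged to some $Y^i(L_j)$ when it received that
level. Lists change only by appending, so by (Y1) it still belongs to
$Y^i(L_j)$. Hence (Y2) gives
$n_{j+1}\le\sum_i(w_i/5)|L_j|\le|L_j|/5$. It follows that
\[\Phi=n_0+\sum_{j\ge0}2^{j+1}n_{j+1}
\le|V|+\frac15\sum_{j\ge0}2^{j+1}|L_j|
=|V|+\frac15\sum_{v\in V}\sum_{j=0}^{\ell(v)}2^{j+1}
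\le|V|+\frac45\,\Phi.\]
So $\Phi\le5|V|$. Initially $\Phi=|V|$, and every round increases $\Phi$ by at
least $1$.
\end{proof}

When the algorithm stops, every vertex of $Y^i(L_j)$ has level at least $j+1$,
for all $i$ and $j$. Let $\sigma^*$ order the vertices by decreasing level,
with ties broken arbitrarily.

Fix $i\in[k]$ and $v\in V$. Put $j=\ell(v)$ and $Y=Y^i(L_j)$, and note that
$v\notin Y$. Let $y\in S_{r_i}[G_i,\sigma^*,v]$ be witnessed by a path $P$.
Since $y\le_{\sigma^*}v$, the vertex $y$ is an entry of $L_j$. Every vertex of
$P-y$ is $v$ or comes after $v$, so it has level at most $j$ and is not in $Y$.
Thus $v\in B_{r_i}(y,Y)$, where the ball is taken in $G_i$. By (Y3),
\[\bigl|S_{r_i}[G_i,\sigma^*,v]\bigr|\le
\frac{4r_i(r_i+1)}{w_i/5}\cdot\sco_{2r_i}(G_i,\sigma_i).\qedhere\]
\end{proof}

We now deduce the upper bounds stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:several}]
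In Theorem~\ref{thm:tech}, take $w_i=1/k$ and let $\sigma_i$ attain
$\sco_{2r_i}(G_i)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $k=|G|$. For $i\in[k]$, take $G_i=G$, $r_i=i$ and $w_i=i^2/f(i)$, and let
$\sigma_i$ attain $\sco_{2i}(G)$. Since $20i(i+1)/w_i\le40f(i)$,
Theorem~\ref{thm:tech} gives the bound for all $r\le k$. For $r>k$ it holds for
every ordering, because $f(r)\ge r^2>|G|$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:explicit}]
Grouping the terms with $2^j\le r<2^{j+1}$ gives
\[\sum_{r\ge1}\frac1{r\log_2^2(2r)}\le\sum_{j\ge0}\frac1{(j+1)^2}
=\frac{\pi^2}6<1.65.\]
Apply Theorem~\ref{thm:main} with $f(r)=1.65r^3\log_2^2(2r)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:char}]
If (b) holds, apply Theorem~\ref{thm:main} to a large constant multiple of $f$.
If (b) fails, then (a) fails by Theorem~\ref{thm:lower}.
\end{proof}

\begin{rem}\label{rem:one}
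For $r=1$, Lemma~\ref{lem:sep} also holds with $c=\co(G)$. Let $Y=Y(L)$ consist
of the vertices with at least $4c/\eps$ neighbors in $L$. Then (Y1) is clear,
and (Y3) holds since $4c/\eps+1\le8c/\eps$. The subgraph induced by $Y$ and the
entries of $L$ has at least $2c|Y|/\eps$ edges and at most $c(|L|+|Y|)$ edges,
which gives (Y2). The proof of Theorem~\ref{thm:tech} uses only (Y1)--(Y3). So
at distance $1$, all our upper bounds hold with $\sco_1$ in place of $\sco_2$.
\end{rem}

\section{Algorithmic Aspects}\label{sec:alg}

The proof of Theorem~\ref{thm:tech} is constructive. The algorithm runs for at
most $4|V|$ rounds, and no level exceeds $\log_2(5|V|)$, since $\Phi\le5|V|$.
The sets $Y^i(L_j)$ can be computed by breadth-first searches. So if the
orderings $\sigma_i$ and rational weights $w_i$ are given, and all
$r_i\le|V|$, then $\sigma^*$ is found in polynomial time.

The orderings $\sigma_i$ need not be optimal. Any loss in their quality enters
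the final bound only linearly. This matters because computing $\sco_r(G)$ is
NP-hard for $r\ge2$~\cite{BLS}. We do not claim that an ordering as in
Corollary~\ref{cor:explicit} can be found in polynomial time from $G$ alone.

\section{Discussion}\label{sec:disc}

Van den Heuvel and Kierstead phrased their question in terms of graphs with
$\sco_r(G)\le c(r)$ for all $r$, and asked for the best function $c^*$ that one
ordering can guarantee. Corollary~\ref{cor:explicit} gives
$c^*(r)=O(r^3\log^2(2r))\cdot c(2r)$. Note that Example~\ref{exa:radius}
excludes only bounds that are linear in $\sco_{2r-1}(G)$; it does not exclude
higher powers.

The ordering in Theorem~\ref{thm:tech} has a slightly stronger property than
stated. Let $X$ be a proper initial segment, and let $j$ be the level of the
first vertex outside $X$. Then $X$ is contained in $L_j$ and contains
$L_{j+1}$. So, for any $v\notin X$, the same bound holds for the number of
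vertices of $X$ joined to $v$ by a path of length at most $r_i$ in $G_i$ with
no other vertex in $X$. This is the quantity that defines the separation-width
of~\cite{DDMPT}.

The cubic growth in Corollary~\ref{cor:char} is tied to the distance $2r$.
Applying Theorem~\ref{thm:tech} only to the distances $2^j$, with weights
$1/(j(j+1))$, gives an ordering with
$\sco_r(G,\sigma^*)=O(r^2\log^2r)\cdot\sco_{4r-4}(G)$ for all $r\ge2$. We do
not know the best factor when $2r$ is replaced by $\lambda r$ for a fixed
$\lambda>2$. We also do not know whether the regularity assumptions on $f$ in
Theorem~\ref{thm:lower} can be dropped.

\end{document}
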